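\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,lined,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}
\DeclareMathOperator{\cost}{cost}

\title{Min-Max Correlation Clustering via Minimum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\authorrunning{Min-Max Correlation Clustering via Minimum Cuts}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An instance of correlation clustering is a weighted graph whose edges are
marked positive or negative. A cluster pays for the positive edges that leave
it and for the negative edges that it contains. Ahmadi, Galhotra, Khuller, Saha
and Schwartz studied the problem of making the most expensive cluster as cheap
as possible, and obtained a logarithmic approximation ratio by semidefinite
programming. Kalhan, Makarychev and Zhou obtained the ratio $2+\varepsilon$ by
linear programming. Both proofs round fractional solutions to a covering of the
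vertices, and then turn the covering into a partition.

We give a short proof of the ratio $2$ that needs neither step. The algorithm
picks an unclustered vertex, computes one minimum cut in a doubled copy of the
graph, and reads a new cluster off the cut. The analysis compares this cut with
three other cuts. The same ratio follows for min-max multicut.
\end{abstract}

\section{Introduction}

In correlation clustering, a model due to Bansal, Blum and Chawla~\cite{BBC},
a positive edge asks for its endpoints to be placed together and a negative
edge asks for them to be placed apart. We seek a partition of the vertices,
with any number of parts, that violates few of these requests. The classical
objective is the total weight of the violated edges, which can be approximated
within $\mathcal{O}(\log n)$ on weighted graphs with $n$
vertices~\cite{CGW,DEFI}. Puleo and Milenkovic~\cite{PM}, and later Charikar,
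Gupta and Schwartz~\cite{CGS}, considered the violated weight at the worst
vertex instead.

This paper concerns the violated weight at the worst \emph{cluster}. Objectives
of this kind were studied for multiway cut by Svitkina and Tardos~\cite{ST},
and for balanced partitioning by Bansal et al.~\cite{BFK}. Ahmadi, Khuller and
Saha~\cite{AKS} brought them to correlation clustering. The main theorem of the
full version of that work, by Ahmadi et al.~\cite{AGKSS}, gives the ratio
$\mathcal{O}(\sqrt{\log n\cdot\max\{\log|E^-|,\log k\}})$, where $E^-$ is the
set of negative edges and $k$ is the number of clusters in an optimal solution.
Their proof passes to a multicut instance, rounds a semidefinite program with
orthogonal separators, covers the vertices by multiplicative updates, and
aggregates the covering into a partition.

The simplest earlier proof that we know of is by Kalhan, Makarychev and
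Zhou~\cite{KMZ}, and it gives the better ratio $2+\varepsilon$. They solve a
linear program for each vertex, and round it at a threshold to a cheap set
containing that vertex. A second algorithm then uncrosses these sets. This
second stage can also be carried out without loss, by an argument of Lokshtanov
and Marx~\cite[Lemma~1]{LM}. Our contribution is therefore the proof rather
than the removal of $\varepsilon$. It has no linear program, no rounding and no
second stage, and the only result it takes from the literature is the textbook
theorem on maximum flows.

\section{Results \& High Level Ideas}

We begin with the problem and the main theorem.

\begin{definition}
(Min-max Correlation Clustering) The input is a graph $G=(V,E)$ in which every
edge has a nonnegative weight and a sign. For $C\subseteq V$, let $\cost(C)$ be
the weight of the positive edges between $C$ and $V\setminus C$ plus the weight
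of the negative edges inside $C$. The task is to find a partition $\mathcal{C}$
of $V$ that minimizes $\max_{C\in\mathcal{C}}\cost(C)$. We write $OPT$ for the
minimum.
\end{definition}

\begin{theorem}\label{thm:cc}
There is a deterministic polynomial time algorithm that, for any weighted
signed graph $G=(V,E)$ on $n$ vertices, finds a partition of $V$ in which every
cluster has cost at most $2\cdot OPT$. It computes at most $n$ maximum flows,
in a network with $2n$ nodes and at most $4|E|$ arcs.
\end{theorem}

In particular, this proves the main theorem of Ahmadi et
al.~\cite[Theorem~1]{AGKSS}. They derive it from a result on the following
problem, which we obtain as a special case.

\begin{definition}
(Min-max Multicut) The input is a graph with nonnegative edge weights and pairs
$(s_1,t_1),\dots,(s_T,t_T)$ of vertices with $s_i\neq t_i$. A partition of the
vertices is feasible if no part contains both members of a pair. The task is to
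find a feasible partition that minimizes the largest total weight of edges
leaving a part.
\end{definition}

\begin{theorem}\label{thm:mc}
Min-max multicut has a deterministic polynomial time $2$-approximation
algorithm.
\end{theorem}

Together the two theorems also imply Theorems~2--4 of~\cite{AGKSS}, on
multicut, on graphs without a $K_{r,r}$ minor, and on complete graphs. We do
not treat the constrained multicut problem of that paper, which restricts the
number of parts.

\subsection{High Level Ideas}

Suppose that we want a cheap cluster around a vertex $v$. Its positive edges
behave like a cut, but a negative edge is paid for when its endpoints are on
the \emph{same} side. So we choose two sets $A$ and $B$ around $v$, and charge
for the negative edges that go from $A$ to $B$. Once $B$ is complemented, this
is a minimum cut problem in two copies of the graph. Such doubling is a
classical device. Nemhauser and Trotter~\cite{NT} used it for vertex cover, and
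Hochbaum~\cite{Hoc} developed it into a general method for solving
half-integral relaxations. Here it takes the place of the linear program of
Kalhan et al.~\cite{KMZ}, from whom we keep the plan of solving one relaxation
for each vertex.

We use the optimality of the pair $(A,B)$ three times.
\begin{itemize}
\item Comparing with $(B,A)$ shows that $A\subseteq B$, if we take the minimum
cut closest to the source.
\item Comparing with $(C,C)$, for a set $C$ containing $v$, shows that $A$
costs at most twice as much as $C$.
\item Comparing with $(A\setminus C,B)$, for a set $C$ avoiding $v$, shows that
$C\setminus A$ costs no more than $C$.
\end{itemize}
The last point is what removes the second stage. The new cluster $A$ can take
its vertices away from all earlier clusters at once, and none of them needs to
be repaired.

The tools behind these comparisons are standard. The symmetry of minimum cuts
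in networks of this type is used, for example, by Ramanujan and
Saurabh~\cite{RS}. The third comparison is an exchange argument in the style of
Gomory and Hu~\cite{GH}. It rests on the posimodularity of cuts, as does the
uncrossing in~\cite{ST,LM}. Letting one set overwrite the others is also the
basic move of the aggregation procedure in~\cite{BFK,AGKSS}, where it is
repeated under the control of a potential function.

\section{Min-Max Correlation Clustering}

Let $w^+(a,b)$ and $w^-(a,b)$ denote the total weight of the positive and of
the negative edges between $a$ and $b$. Both are symmetric and nonnegative, and
we allow a pair of vertices to carry edges of both signs. For sets
$A,B\subseteq V$, which may overlap, put
\[
w^\pm(A,B)=\sum_{a\in A}\sum_{b\in B}w^\pm(a,b),
\qquad
\delta(A)=w^+(A,V\setminus A).
\]
With this notation, $\cost(A)=\delta(A)+\frac12\,w^-(A,A)$.

In a directed network, an $s$--$t$ \emph{cut} is a set of nodes that contains
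$s$ but not $t$. Its capacity is the total capacity of the arcs leaving it. We
use the following classical fact.

\begin{theorem}\label{thm:flow}
\cite{FF,EK} In a directed network with nonnegative capacities, a maximum
$s$--$t$ flow can be computed in polynomial time. The nodes reachable from $s$
in its residual network form a minimum $s$--$t$ cut, and this cut is contained
in every minimum $s$--$t$ cut.
\end{theorem}

\subsection{Cut Relaxation}

For $A,B\subseteq V$ define
\[
\Phi(A,B)=\delta(A)+\delta(B)+w^-(A,B).
\]
Then $\Phi(A,B)=\Phi(B,A)$ and $\Phi(C,C)=2\cost(C)$.

\begin{lemma}\label{lem:cut}
Given $v\in V$, one maximum flow computation finds a pair $(A,B)$ that
minimizes $\Phi$ among all pairs of sets containing $v$, and that also
satisfies $A\subseteq B$.
\end{lemma}

\begin{proof}
Let $V'$ be a disjoint copy of $V$, and use primes for the copies of vertices
and sets. Build a network on $V\cup V'$ as follows. For every ordered pair
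$(a,b)$ of vertices, add arcs $a\to b$ and $a'\to b'$ of capacity $w^+(a,b)$,
and an arc $a\to b'$ of capacity $w^-(a,b)$. Omit the arcs of capacity zero.

The $v$--$v'$ cuts are exactly the sets $A\cup(V\setminus B)'$ with
$v\in A\cap B$. The arcs leaving such a set have capacity $\delta(A)$ within
$V$, capacity $\delta(B)$ within $V'$, and capacity $w^-(A,B)$ from $V$ to
$V'$. So the cut has capacity $\Phi(A,B)$.

Take the pair $(A,B)$ of the minimum cut given by Theorem~\ref{thm:flow}. Since
$\Phi$ is symmetric, $B\cup(V\setminus A)'$ is a minimum cut too. It therefore
contains $A\cup(V\setminus B)'$, and so $A\subseteq B$. \qed
\end{proof}

\subsection{Approximation Algorithm}

The algorithm maintains a family $\mathcal{C}$ of disjoint clusters.
Lemma~\ref{lem:cut} is always applied to the whole graph, including the
vertices that are already clustered.

\medskip
\begin{algorithm}[H]
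\caption{Min-Max Correlation Clustering}\label{alg:main}
$\mathcal{C}\leftarrow\emptyset$\;
\While{some vertex $v$ lies in no cluster of $\mathcal{C}$}{
  Compute the pair $(A,B)$ of Lemma~\ref{lem:cut} for $v$\;
  Replace every $C\in\mathcal{C}$ by $C\setminus A$, and discard empty sets\;
  Add $A$ to $\mathcal{C}$\;
}
\Return $\mathcal{C}$\;
\end{algorithm}

\subsection{Analysis}

\begin{lemma}\label{lem:compare}
Let $(A,B)$ be the pair of Lemma~\ref{lem:cut} for a vertex $v$, and let
$C\subseteq V$.
\begin{enumerate}
\item[(a)] If $v\in C$, then $\cost(A)\le 2\cost(C)$.
\item[(b)] If $v\notin C$, then $\cost(C\setminus A)\le\cost(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Using $A\subseteq B$ and then the minimality of $\Phi(A,B)$, we get
\[
\cost(A)\le\delta(A)+w^-(A,B)\le\Phi(A,B)\le\Phi(C,C)=2\cost(C).
\]

(b) Now $v\in A\setminus C$, so $\Phi(A,B)\le\Phi(A\setminus C,B)$. As
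$w^-(A\setminus C,B)\le w^-(A,B)$, this forces
$\delta(A)\le\delta(A\setminus C)$. Removing $I=A\cap C$ from $A$ and from $C$
changes their boundaries by
\begin{align*}
\delta(A\setminus C)-\delta(A)&=w^+(I,A\setminus C)-w^+(I,V\setminus A),\\
\delta(C\setminus A)-\delta(C)&=w^+(I,C\setminus A)-w^+(I,V\setminus C).
\end{align*}
The two changes add up to at most zero, because
$A\setminus C\subseteq V\setminus C$ and $C\setminus A\subseteq V\setminus A$.
The first is nonnegative, so $\delta(C\setminus A)\le\delta(C)$. Finally, every
negative edge inside $C\setminus A$ is also inside $C$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:cc}]
Each iteration of Algorithm~\ref{alg:main} keeps the clusters disjoint, keeps
every clustered vertex clustered, and clusters $v$. Hence the algorithm returns
a partition of $V$ after at most $n$ iterations, each with one maximum flow.

When a cluster is created, its cost is at most $2\cdot OPT$, by
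Lemma~\ref{lem:compare}(a) applied to the cluster of $v$ in an optimal
solution. In every later iteration the chosen vertex lies outside this cluster,
so by Lemma~\ref{lem:compare}(b) its cost never increases. \qed
\end{proof}

\begin{remark}
A better ratio would improve on the ratio $2$ for vertex cover, by the star
reduction of Garg, Vazirani and Yannakakis~\cite{GVY}. Given a graph with at
least one edge, make its edges negative, join a new vertex $r$ to all its
vertices by positive edges, and use unit weights. If $C$ is the cluster of $r$,
then the vertices outside $C$, together with one endpoint of each negative edge
inside $C$, form a vertex cover of size at most $\cost(C)$. Conversely, a
vertex cover $X$ gives a clustering of value $|X|$, made of the singletons of
$X$ and one cluster for the rest. Approximating vertex cover within a constant
below $2$ is hard under the Unique Games Conjecture~\cite{KR}, and a recent
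preprint~\cite{OAI} announces that it is NP-hard. We claim no novelty for this
remark: Heidrich et al.~\cite{HIA} credit the conditional lower bound for our
problem to Kalhan et al.~\cite{KMZ}.
\end{remark}

\section{Min-Max Multicut}

\begin{proof}[of Theorem~\ref{thm:mc}]
Let $W$ be the total edge weight of the multicut instance, and let $Z\le W$ be
its optimal value. Make all edges positive, and add a negative edge of weight
$2W+1$ between $s_i$ and $t_i$ for every $i$. In a feasible partition every
part $P$ has $\cost(P)=\delta(P)$, so the signed graph has $OPT\le Z$.
Theorem~\ref{thm:cc} gives a partition whose parts satisfy
\[
\delta(P)\le\cost(P)\le 2Z<2W+1.
\]
No part can then contain a negative edge. Thus the partition is feasible, and
its value is at most $2Z$. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKSS}
S.~Ahmadi, S.~Galhotra, S.~Khuller, B.~Saha, and R.~Schwartz.
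Min-max correlation clustering via multicut. arXiv:1907.00117, 2019.

\bibitem{AKS}
S.~Ahmadi, S.~Khuller, and B.~Saha.
Min-max correlation clustering via multicut. In \emph{IPCO}, 2019.

\bibitem{BBC}
N.~Bansal, A.~Blum, and S.~Chawla.
Correlation clustering. \emph{Machine Learning}, 56:89--113, 2004.

\bibitem{BFK}
N.~Bansal, U.~Feige, R.~Krauthgamer, K.~Makarychev, V.~Nagarajan, J.~Naor, and
R.~Schwartz. Min-max graph partitioning and small set expansion.
\emph{SIAM J. Comput.}, 43(2), 2014.

\bibitem{CGS}
M.~Charikar, N.~Gupta, and R.~Schwartz.
Local guarantees in graph cuts and clustering. In \emph{IPCO}, 2017.

\bibitem{CGW}
M.~Charikar, V.~Guruswami, and A.~Wirth.
Clustering with qualitative information.
\emph{J. Comput. Syst. Sci.}, 71(3), 2005.

\bibitem{DEFI}
E.~D. Demaine, D.~Emanuel, A.~Fiat, and N.~Immorlica.
Correlation clustering in general weighted graphs.
\emph{Theoret. Comput. Sci.}, 361, 2006.

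\bibitem{EK}
J.~Edmonds and R.~M. Karp.
Theoretical improvements in algorithmic efficiency for network flow problems.
\emph{J. ACM}, 19(2), 1972.

\bibitem{FF}
L.~R. Ford and D.~R. Fulkerson.
\emph{Flows in Networks}. Princeton University Press, 1962.

\bibitem{GVY}
N.~Garg, V.~V. Vazirani, and M.~Yannakakis.
Primal-dual approximation algorithms for integral flow and multicut in trees.
\emph{Algorithmica}, 18(1), 1997.

\bibitem{GH}
R.~E. Gomory and T.~C. Hu.
Multi-terminal network flows. \emph{J. SIAM}, 9(4), 1961.

\bibitem{HIA}
H.~Heidrich, J.~Irmai, and B.~Andres.
A 4-approximation algorithm for min max correlation clustering.
arXiv:2310.09196, 2023.

\bibitem{Hoc}
D.~S. Hochbaum.
Solving integer programs over monotone inequalities in three variables: a
framework for half integrality and good approximations.
\emph{European J. Oper. Res.}, 140(2), 2002.

\bibitem{KMZ}
S.~Kalhan, K.~Makarychev, and T.~Zhou.
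Correlation clustering with local objectives.
In \emph{NeurIPS}, 2019. arXiv:1902.10829.

\bibitem{KR}
S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\varepsilon$.
\emph{J. Comput. Syst. Sci.}, 74(3), 2008.

\bibitem{LM}
D.~Lokshtanov and D.~Marx.
Clustering with local restrictions.
\emph{Inform. and Comput.}, 222, 2013. arXiv:1711.03885.

\bibitem{NT}
G.~L. Nemhauser and L.~E. Trotter.
Vertex packings: structural properties and algorithms.
\emph{Math. Programming}, 8, 1975.

\bibitem{OAI}
OpenAI. The factor-two hardness threshold for vertex cover.
Preprint, \url{github.com/openai/math}, September 2026.

\bibitem{PM}
G.~J. Puleo and O.~Milenkovic.
Correlation clustering and biclustering with locally bounded errors.
In \emph{ICML}, 2016.

\bibitem{RS}
M.~S. Ramanujan and S.~Saurabh.
Linear time parameterized algorithms via skew-symmetric multicuts.
arXiv:1304.7505, 2013.

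\bibitem{ST}
Z.~Svitkina and \'E.~Tardos.
Min-max multiway cut. In \emph{APPROX}, 2004.

\end{thebibliography}
\end{document}
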